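\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\modcat}{mod}

\title{A short proof that the cluster complex is an abstract polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hubery's theorem that the cluster complex of any hereditary artin algebra is an abstract simplicial polytope. Connectedness is obtained by counting lengths in one exact sequence, with no use of Auslander-Reiten theory or of the classification in rank two.
\end{abstract}

\maketitle

Fix a commutative artin ring $R$ and a hereditary artin $R$-algebra $\Lambda$. We write $\modcat\Lambda$ for the category of finitely generated right modules, $\ell$ for length over $R$, and $n$ for the rank of $\Lambda$, that is, the number of isomorphism classes of simple modules. A module is rigid if it has no self-extensions, exceptional if it is moreover indecomposable, and sincere if every simple module is among its composition factors.

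The cluster complex $\Delta(\Lambda)$ has as faces the pairs $(T,\sigma)$, where $T$ is a basic rigid module and $\sigma$ is a set of simple modules, none of them a composition factor of $T$. It contains the complex of tilting modules of Riedtmann and Schofield \cite{RS}, and it encodes the rigid objects in the cluster category of Buan, Marsh, Reineke, Reiten and Todorov \cite{BMRRT}. Hubery proved in \cite[Theorem 19]{Hubery} that adjoining a greatest element to $\Delta(\Lambda)$ gives an abstract simplicial polytope. This amounts to three statements: every maximal face has $n$ vertices; every face with $n-1$ vertices lies in exactly two maximal faces, which are called mutations of each other; and any two maximal faces are joined by mutations which fix their common vertices.

The first two statements belong to classical tilting theory \cite{Bongartz,HR,HU}, and Adachi, Iyama and Reiten \cite{AIR} have since extended them to $\tau$-tilting theory. The main difficulty lies in the third. Over an algebraically closed field, transitivity of mutation was proved in \cite{BMRRT}, and again by Fu and Geng \cite{FG}, both proofs resting ultimately on a theorem of Unger \cite{Unger}. The related transitivity theorem for silting objects \cite{AI} uses the braid group action on exceptional sequences \cite{CB,Ringel}. For arbitrary $\Lambda$, Hubery shows that a sincere exceptional module always has a smaller neighbour in $\Delta(\Lambda)$, for a suitable measure of size. He does this by passing to a subcategory of rank two, listing its exceptional modules, and then using the Auslander-Reiten sequences in infinite type and a direct calculation in finite type.

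In this article we prove Hubery's theorem in full, as Theorem \ref{main}, by a shorter route. We keep his plan of combining an induction over perpendicular categories with a descent, and we work with the square of his measure,
\[ \nu(U):=\frac{\ell(U)^2}{\ell(\End U)}=\ell(U^s), \qquad s:=\dim_{\End U}U. \]
The observation behind our proof is that this number is the length of a module containing $\Lambda$. For $U$ sincere and exceptional there is an exact sequence
\[ 0\to\Lambda\to U^s\to C\to0, \]
and if $n\geq2$, then a summand of $C$ has length $\sqrt{\nu(B)\nu(N)}$ for two neighbours $B$ and $N$ of $U$. Hence
\[ \sqrt{\nu(B)\nu(N)}\leq\nu(U)-\ell(\Lambda), \]
and one of the two is smaller than $U$. The descent terminates because $\nu$ is a positive integer, so the control of denominators in \cite[Proposition 24]{Hubery} is not needed either.

To illustrate, take the $7$-dimensional algebra of type $G_2$ which is used in \cite{Hubery} to show that length itself is not a suitable measure. It has an exceptional module $U$ of dimension $5$ with $\nu(U)=25$, whose two neighbours have dimensions $6$ and $9$. Their measures are $12$ and $27$, and $\sqrt{12\cdot27}=25-7$.

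The other simplification is that we describe only the link of a single vertex, and that we do so before any tilting theory has been developed. The first two statements above then reduce to the trivial cases of rank zero and rank one. Besides the Krull-Remak-Schmidt Theorem and Morita theory, we assume only the formal properties of the derived category recalled in Section 1.

Lemma \ref{division} is due to Happel and Ringel \cite{HR}, Proposition \ref{perp} to Geigle and Lenzing \cite{GL} and Schofield \cite{Schofield}, and the construction in Lemma \ref{universal} to Bongartz \cite{Bongartz}. We include their short proofs.

Theorem \ref{link} is also known. The description of links is \cite[Theorem 21]{Hubery}; see also \cite{IT}. Our proof uses the localisation functor studied by Buan, Marsh and Reiten \cite[Section 2]{BMR}, and is the argument of silting reduction \cite{AI,IY,Jasso} in its easiest case. The contribution of this article is the inequality above, Theorem \ref{descent}, which we have not found in the literature, together with the resulting proof of Theorem \ref{main}.

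\section{Two-Term Objects}

We do not require $\Lambda$ to be basic, and we allow the zero algebra, of rank $0$. Since $\Lambda$ is hereditary, $\Ext^1$ is right exact in each variable.

\begin{Lem}[Happel-Ringel]\label{division}
If $U$ is an exceptional module, then $\End(U)$ is a division ring.
\end{Lem}

\begin{proof}
Let $f$ be a non-zero endomorphism, with image $I$. The map $\Ext^1(U/I,U)\to\Ext^1(U/I,I)$ induced by $f$ is onto, so $0\to I\to U\to U/I\to0$ is the push-out of some $0\to U\to V\to U/I\to0$. The push-out square gives an exact sequence $0\to U\to I\oplus V\to U\to0$, which splits. Thus $I$ is a non-zero summand of $U^2$, so $\ell(I)\geq\ell(U)$ and $f$ is bijective.
\end{proof}

Let $\mathcal D$ be the bounded derived category of $\modcat\Lambda$. For modules $M$ and $N$ we have $\Hom(M,N[i])=\Ext^i(M,N)$, which vanishes for $i\neq0,1$. Every $X\in\mathcal D$ is isomorphic to $\bigoplus_j(H^jX)[-j]$, and the Krull-Remak-Schmidt Theorem holds in $\mathcal D$; see \cite{Happel}. We shall also use that an adjoint of an exact functor between triangulated categories is exact \cite{Neeman}.

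Let $\mathcal W\subseteq\modcat\Lambda$ be a wide subcategory, meaning a full additive subcategory closed under kernels, cokernels and extensions. It is abelian, and has the same $\Hom$ and $\Ext^1$ as $\modcat\Lambda$. An object of $\mathcal D$ is called \emph{two-term over $\mathcal W$} if it is isomorphic to $M\oplus P[1]$, where $M\in\mathcal W$ and $P$ is a projective object of $\mathcal W$. When $\mathcal W=\modcat\Lambda$ we just say two-term.

\begin{Lem}\label{two-term}
Let $X\in\mathcal D$ have all its cohomology in $\mathcal W$. Then
\begin{enumerate}
\item[(a)] $X$ is a projective object of $\mathcal W$ if and only if $\Hom(X,\mathcal W[i])=0$ for $i\neq0$;
\item[(b)] $X$ is two-term over $\mathcal W$ if and only if $\Hom(X,\mathcal W[i])=0$ for $i\neq0,1$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $N\in\mathcal W$ we have
\[ \Hom(X,N[i])\cong\Hom(H^{-i}X,N)\oplus\Ext^1(H^{1-i}X,N). \]
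This vanishes for all $N$ precisely when $H^{-i}X=0$ and $H^{1-i}X$ is projective in $\mathcal W$. Both claims follow.
\end{proof}

If $X=M\oplus P[1]$ and $Y=M'\oplus P'[1]$ are two-term over $\mathcal W$, then
\begin{equation}\label{ext}
\Hom(X,Y[i])\cong
\begin{cases}
\Ext^1(M,M')\oplus\Hom(P,M') & \text{if } i=1,\\
0 & \text{if } i\geq2.
\end{cases}
\end{equation}
We call $X$ rigid if $\Hom(X,X[1])=0$. Let $\Delta(\mathcal W)$ be the simplicial complex whose faces are the finite sets of isomorphism classes of indecomposable two-term objects over $\mathcal W$ with rigid direct sum. By \eqref{ext}, it depends only on the abelian category $\mathcal W$. The same formula identifies $\Delta(\modcat\Lambda)$ with the complex $\Delta(\Lambda)$ of the introduction: the pair $(T,\sigma)$ corresponds to $T\oplus P_\sigma[1]$, where $P_\sigma$ is the sum of the projective covers of the simples in $\sigma$.

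Two vertices are \emph{neighbours} if they span an edge. The \emph{link} of a face $F$ is the complex of those faces $G$ disjoint from $F$ for which $F\cup G$ is a face.

\section{Perpendicular Categories and Links}

Fix an exceptional module $U$, let $K$ be the division ring $\End(U)$, and put
\begin{align*}
U^\perp &:= \{M\in\modcat\Lambda:\Hom(U,M)=0=\Ext^1(U,M)\},\\
\mathcal D' &:= \{Y\in\mathcal D:\Hom(U[i],Y)=0\text{ for all }i\}.
\end{align*}
Then $\mathcal D'$ is a triangulated subcategory, and consists of the objects with all cohomology in $U^\perp$. Clearly $U^\perp$ is closed under extensions. The cone of a morphism in $U^\perp$ lies in $\mathcal D'$ and has the kernel and the cokernel as its cohomology, so $U^\perp$ is wide.

Given $X\in\mathcal D$, choose a $K$-basis of each $\Hom(U[i],X)$. These bases are the components of a map $U_X\to X$, where $U_X$ is a finite sum of shifts of $U$. Complete it to a triangle
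\begin{equation}\label{triangle}
U_X\to X\to LX\to U_X[1].
\end{equation}
As $\Hom(U[i],U[j])=0$ for $i\neq j$, every $\Hom(U[i],-)$ sends the first map to an isomorphism, so $LX\in\mathcal D'$. The second map induces
\begin{equation}\label{adjoint}
\Hom(LX,Y)\cong\Hom(X,Y)\quad\text{for all }Y\in\mathcal D'.
\end{equation}
Thus $L\colon\mathcal D\to\mathcal D'$ is left adjoint to the inclusion, and so is an exact $R$-linear functor. We have $LU=0$, and $LY\cong Y$ for $Y\in\mathcal D'$.

\begin{Prop}[Geigle-Lenzing, Schofield]\label{perp}
The object $E:=L\Lambda$ is a projective generator of $U^\perp$, and $U^\perp\simeq\modcat\Gamma$ for a hereditary artin algebra $\Gamma$ of rank $n-1$.
\end{Prop}

\begin{proof}
For $M\in U^\perp$, the group $\Hom(E,M[i])\cong\Hom(\Lambda,M[i])$ is $M$ if $i=0$, and is zero otherwise. So $E$ is a projective object of $U^\perp$ by Lemma \ref{two-term}, and it is a generator since it has a non-zero map to each non-zero object. Hence $U^\perp\simeq\modcat\Gamma$ for $\Gamma:=\End(E)$, and $\Gamma$ is hereditary because $\Ext^1$ is right exact on $U^\perp$.

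On Grothendieck groups, $[X]\mapsto\sum_j(-1)^j[H^jLX]$ is a left inverse to the natural map $K_0(U^\perp)\to K_0(\modcat\Lambda)$. By \eqref{triangle} its kernel is $\mathbb Z[U]\cong\mathbb Z$, so $\Gamma$ has rank $n-1$.
\end{proof}

Let $\mathcal Z$ be the category of two-term objects $X$ satisfying
\[ \Hom(U,X[1])=0=\Hom(X,U[1]). \]
It is closed under direct summands.

\begin{Lem}[Bongartz]\label{universal}
Let $Z$ be two-term with $\Hom(U,Z[1])=0$, and take a triangle $U^s\to X\to Z\to U^s[1]$ whose last map is given by a $K$-basis of $\Hom(Z,U[1])$. Then $X\in\mathcal Z$ and $LX\cong LZ$.
\end{Lem}

\begin{proof}
Being an extension of $Z$ by $U^s$, the object $X$ satisfies $\Hom(U,X[1])=0$, and is two-term by Lemma \ref{two-term}. In the exact sequence
\[ \Hom(U^s[1],U[1])\to\Hom(Z,U[1])\to\Hom(X,U[1])\to\Hom(U^s,U[1])=0 \]
the first map is onto, so $X\in\mathcal Z$. Finally, $LU=0$ gives $LX\cong LZ$.
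\end{proof}

The lemma applies to every $Z\in U^\perp$. It also applies to $Z=\Lambda[1]$, where it gives a triangle
\begin{equation}\label{C}
\Lambda\to U^s\to C\to\Lambda[1]\quad\text{with}\quad s=\dim_KU,\quad C\in\mathcal Z,\quad LC\cong E[1].
\end{equation}

\begin{Thm}\label{link}
The functor $L$ induces a bijection, on isomorphism classes, from the indecomposables of $\mathcal Z$ other than $U$ to the indecomposable two-term objects over $U^\perp$. This restricts to an isomorphism from the link of $U$ in $\Delta(\Lambda)$ to $\Delta(U^\perp)$, and $\End(X)\cong\End(LX)$ as $R$-algebras for each vertex $X$ of the link.
\end{Thm}

\begin{proof}
By \eqref{adjoint} and Lemma \ref{two-term}, $L$ sends two-term objects to two-term objects over $U^\perp$.

Let $X,Y\in\mathcal Z$. By \eqref{ext} we have $\Hom(U,Y[i])=0=\Hom(X,U[i])$ for all $i>0$. So $U_Y$ involves only shifts $U[i]$ with $i\geq0$, and therefore $\Hom(X,U_Y[i])=0$ for $i>0$. Applying $\Hom(X,-)$ to the triangle \eqref{triangle} for $Y$, and using \eqref{adjoint}, we find that $L$ induces
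\begin{equation}\label{full}
\Hom(X,Y)\twoheadrightarrow\Hom(LX,LY),\qquad \Hom(X,Y[1])\cong\Hom(LX,LY[1]).
\end{equation}

Suppose that $X$ and $Y$ are indecomposable and not isomorphic to $U$. Then $LX\neq0$, for otherwise $X\cong U_X$ would be a two-term shift of $U$, so $X\cong U[1]$, which is not in $\mathcal Z$. Thus $\End(LX)$ is a non-zero quotient of the local ring $\End(X)$, and $LX$ is indecomposable. If $LX\cong LY$, lift an isomorphism and its inverse to maps between $X$ and $Y$. Neither composite is nilpotent, so both are invertible and $X\cong Y$.

An indecomposable two-term object over $U^\perp$ either lies in $U^\perp$ or is a summand of $E[1]$. By Lemma \ref{universal} and \eqref{C}, it is a summand of $LX$ for some $X\in\mathcal Z$, and hence is the image of an indecomposable summand of $X$. This establishes the bijection.

The faces of the link of $U$ are the finite sets of indecomposables of $\mathcal Z$, other than $U$, with rigid direct sum. By \eqref{full} they correspond to the faces of $\Delta(U^\perp)$. Lastly, a vertex $X$ is a shift of an exceptional module, so $\End(X)$ is a division ring and its surjection onto $\End(LX)\neq0$ is bijective.
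\end{proof}

\begin{Cor}\label{all-links}
The link of any face $F$ of $\Delta(\Lambda)$ is isomorphic to $\Delta(\Gamma)$ for some hereditary artin algebra $\Gamma$ of rank $n-|F|$.
\end{Cor}

\begin{proof}
By induction on $|F|$ it suffices to treat a single vertex. The link of an exceptional module $U$ is $\Delta(U^\perp)$. Any other vertex is $P[1]$, with $P$ the projective cover of a simple module $S$. Its link consists of the pairs $(T,\sigma)$ in which $S$ occurs neither in $\sigma$ nor as a composition factor of $T$. Since $P^\perp$ is the category of modules without composition factor $S$, this link is $\Delta(P^\perp)$. In both cases Proposition \ref{perp} applies.
\end{proof}

\section{Sincere Exceptional Modules}

Recall that for an exceptional module $U$ we have the positive integer
\[ \nu(U)=\ell(U)^2/\ell(\End U)=\ell(U)\cdot\dim_{\End U}U. \]

\begin{Thm}\label{descent}
Let $n\geq2$ and let $U$ be a sincere exceptional module. Then there are exceptional modules $B$ and $N$, both neighbours of $U$ in $\Delta(\Lambda)$, such that
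\[ \sqrt{\nu(B)\nu(N)}\leq\nu(U)-\ell(\Lambda). \]
In particular, $\nu(B)<\nu(U)$ or $\nu(N)<\nu(U)$.
\end{Thm}

\begin{proof}
We use the notation of the previous section. Since $U$ is sincere, $\Hom(P[1],U[1])\neq0$ for every non-zero projective module $P$, so all objects of $\mathcal Z$ are modules. Thus \eqref{C} is a short exact sequence $0\to\Lambda\to U^s\to C\to0$, and
\[ \ell(C)=\nu(U)-\ell(\Lambda). \]

As $n\geq2$, we have $E\neq0$. Let $B$ be a subobject of $E$ which is simple in the category $U^\perp$. Since this category is hereditary, $B$ is projective in it, and so is an exceptional module. Write $E=B^c\oplus E'$, where $B$ is not a summand of $E'$. A non-zero map $E'\to B$ would be a split epimorphism, so there is none. Hence, by \eqref{adjoint}, we have isomorphisms of $R$-modules
\[ B\cong\Hom(\Lambda,B)\cong\Hom(E,B)\cong\End(B)^c. \]

By Theorem \ref{link}, the vertex $B[1]$ of $\Delta(U^\perp)$ is $LN$ for some neighbour $N$ of $U$, and $\End(N)\cong\End(B)$. Since $N\in\mathcal Z$, it is a module. Now $B[1]$ occurs $c$ times as a summand of $LC\cong E[1]$, so, by the same theorem, $N$ occurs $c$ times as a summand of $C$. Therefore
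\[ \sqrt{\nu(B)\nu(N)}=\frac{\ell(B)\,\ell(N)}{\ell(\End B)}=c\,\ell(N)\leq\ell(C). \]

It remains to see that $B$ is a neighbour of $U$. As $B\in U^\perp$, we have $B\not\cong U$ and $\Ext^1(U,B)=0$. As $N$ is a module with $\Ext^1(U,N)=0$, we have $U_N=U^r$ for some $r$, and the triangle \eqref{triangle} for $N$ rotates to an exact sequence $0\to B\to U^r\to N\to0$. So $\Ext^1(B,U)$ is a quotient of $\Ext^1(U^r,U)=0$.
\end{proof}

\begin{Cor}\label{connected}
If $n\geq2$, then any two vertices of $\Delta(\Lambda)$ are joined by a path of edges.
\end{Cor}

\begin{proof}
The vertices $P[1]$, for $P$ indecomposable projective, form a face. Each insincere exceptional module is a neighbour of one of them. By Theorem \ref{descent} and induction on $\nu$, each sincere exceptional module is joined by a path to an insincere one.
\end{proof}

\section{The Polytope Axioms}

We use the terminology of \cite{MS}, with the axioms numbered as in \cite{Hubery}. A \emph{section} of a poset is an interval $\{H:F\leq H\leq G\}$, and a \emph{flag} is a maximal chain. Two flags are \emph{adjacent} if they differ in exactly one element, and a poset is \emph{flag connected} if all its flags are equivalent under the relation generated by adjacency. An \emph{abstract polytope} of rank $n$ is a poset in which
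\begin{enumerate}
\item[AP1] there is a least and a greatest element;
\item[AP2] every flag has $n+2$ elements;
\item[AP3] every section is flag connected;
\item[AP4] every section whose flags have three elements has exactly four elements.
\end{enumerate}
It is \emph{simplicial} if the section below each element other than the greatest is a Boolean lattice.

Let $\mathcal T_\Lambda$ be the poset of faces of $\Delta(\Lambda)$, including the empty face, with a greatest element adjoined.

\begin{Thm}[Hubery]\label{main}
For every hereditary artin algebra $\Lambda$ of rank $n$, the poset $\mathcal T_\Lambda$ is an abstract simplicial polytope of rank $n$.
\end{Thm}

\begin{proof}
Axiom AP1 and the simplicial condition hold by construction. A complex $\Delta(\Gamma)$ has no vertices precisely when $\Gamma$ has rank $0$. So, by Corollary \ref{all-links}, each face has at most $n$ vertices, and is maximal precisely when it has $n$. This is AP2.

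By the same corollary, each section of $\mathcal T_\Lambda$ is either a finite Boolean lattice or isomorphic to some $\mathcal T_\Gamma$. If $\Gamma$ has rank $1$, then its only simple module $S$ embeds in $\Gamma$ and so is projective. Thus $S$ is the only indecomposable module, and $\Delta(\Gamma)$ consists of the two vertices $S$ and $S[1]$, with no edge. This gives AP4.

Finite Boolean lattices are flag connected, because adjacent transpositions generate the symmetric group. For AP3 it is therefore enough to prove that $\mathcal T_\Lambda$ is flag connected for every $\Lambda$. We use induction on $n$, the cases $n\leq1$ being clear. Let $n\geq2$. Every flag passes through some vertex $X$, and all flags through $X$ are equivalent, by Corollary \ref{all-links} and induction. If $X$ and $Y$ are neighbours, then there are adjacent flags
\[ \emptyset<\{X\}<\{X,Y\}<\cdots \quad\text{and}\quad \emptyset<\{Y\}<\{X,Y\}<\cdots. \]
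By Corollary \ref{connected}, all flags are equivalent.
\end{proof}

\begin{Cor}
Any two maximal faces $F$ and $G$ of $\Delta(\Lambda)$ are joined by a sequence of mutations through maximal faces containing $F\cap G$.
\end{Cor}

\begin{proof}
Apply AP3 to the section above $F\cap G$. The maximal faces of $\Delta(\Lambda)$ occurring in two adjacent flags are either equal or mutations of each other.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIR} T.~Adachi, O.~Iyama and I.~Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014), 415--452.

\bibitem{AI} T.~Aihara and O.~Iyama, \emph{Silting mutation in triangulated categories}, J. London Math. Soc. 85 (2012), 633--668.

\bibitem{Bongartz} K.~Bongartz, \emph{Tilted algebras}, in: Representations of algebras (Puebla, 1980), Lecture Notes in Math. 903, Springer, 1981, 26--38.

\bibitem{BMRRT} A.~B.~Buan, B.~R.~Marsh, M.~Reineke, I.~Reiten and G.~Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. 204 (2006), 572--618.

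\bibitem{BMR} A.~B.~Buan, B.~R.~Marsh and I.~Reiten, \emph{Cluster mutation via quiver representations}, Comment. Math. Helv. 83 (2008), 143--177.

\bibitem{CB} W.~Crawley-Boevey, \emph{Exceptional sequences of representations of quivers}, in: Representations of algebras (Ottawa, 1992), CMS Conf. Proc. 14, 1993, 117--124.

\bibitem{FG} C.~Fu and S.~Geng, \emph{On cluster-tilting graphs for hereditary categories}, arXiv:1811.04735.

\bibitem{GL} W.~Geigle and H.~Lenzing, \emph{Perpendicular categories with applications to representations and sheaves}, J. Algebra 144 (1991), 273--343.

\bibitem{Happel} D.~Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge Univ. Press, 1988.

\bibitem{HR} D.~Happel and C.~M.~Ringel, \emph{Tilted algebras}, Trans. Amer. Math. Soc. 274 (1982), 399--443.

\bibitem{HU} D.~Happel and L.~Unger, \emph{Almost complete tilting modules}, Proc. Amer. Math. Soc. 107 (1989), 603--610.

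\bibitem{Hubery} A.~Hubery, \emph{The cluster complex of an hereditary artin algebra}, arXiv:0812.1475.

\bibitem{IT} K.~Igusa and G.~Todorov, \emph{Signed exceptional sequences and the cluster morphism category}, arXiv:1706.02041.

\bibitem{IY} O.~Iyama and D.~Yang, \emph{Silting reduction and Calabi-Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. 370 (2018), 7861--7898.

\bibitem{Jasso} G.~Jasso, \emph{Reduction of $\tau$-tilting modules and torsion pairs}, Int. Math. Res. Not. (2015), 7190--7237.

\bibitem{MS} P.~McMullen and E.~Schulte, \emph{Abstract regular polytopes}, Encyclopedia Math. Appl. 92, Cambridge Univ. Press, 2002.

\bibitem{Neeman} A.~Neeman, \emph{Triangulated categories}, Ann. of Math. Stud. 148, Princeton Univ. Press, 2001.

\bibitem{RS} C.~Riedtmann and A.~Schofield, \emph{On a simplicial complex associated with tilting modules}, Comment. Math. Helv. 66 (1991), 70--78.

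\bibitem{Ringel} C.~M.~Ringel, \emph{The braid group action on the set of exceptional sequences of a hereditary Artin algebra}, Contemp. Math. 171 (1994), 339--352.

\bibitem{Schofield} A.~Schofield, \emph{Semi-invariants of quivers}, J. London Math. Soc. 43 (1991), 385--395.

\bibitem{Unger} L.~Unger, \emph{The simplicial complex of tilting modules over quiver algebras}, Proc. London Math. Soc. 73 (1996), 27--46.

\end{thebibliography}

\end{document}
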